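\documentclass[12pt,a4paper]{iopart}
\usepackage{iopams}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vax}{V_{\rm ax}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title[Maxwell's equations from Maxwell's counting rule]{Gauge fields as an emergent phenomenon: Maxwell's equations from Maxwell's counting rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive classical electrodynamics and Yang--Mills theory from Newtonian media in which the vector potential is a mechanical displacement. Barcel\'o, Carballo-Rubio, Garay and Jannes obtained electrodynamics from a superfluid under the hypothesis that the potential inherits Lorentz invariance from the fermions. In our media a count takes the place of that hypothesis. Consider a cubic crystal of masses and springs whose coordinates and springs differ, as representations of the point group, by a polar vector minus an axial vector. We prove that its long waves obey Maxwell's equations, and the Maxwell--Dirac equations when a Fermi point is present, with an error of first order in the lattice spacing. Gauge invariance needs no tuning of masses, rest lengths or force laws. The longitudinal mode has frequency $O(k^7)$, and this exponent is optimal. With a colour index the same count gives the nonlinear, Lorentz-invariant Yang--Mills equations, again without tuning. For SU(2) and SU(3), finite point and colour symmetry groups suffice.
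\end{abstract}

\tableofcontents

\section{Introduction}

A gauge theory treats part of its variables as meaningless, whereas every variable of a material medium describes something. Anyone who hopes to obtain gauge fields, and eventually gravity, from a medium has to explain how the second situation turns into the first at long distances.

Barcel\'o, Carballo-Rubio, Garay and Jannes~\cite{BCGJ} examined this question in Maxwell's cellular aether and, following Volovik~\cite{Volovik}, in the planar phase of a superfluid similar to $^3$He. In the superfluid they found massless Dirac quasiparticles, on which the textures of the order parameter act as a vector potential. To obtain the dynamics of this potential they assumed that it shares the Lorentz invariance of the quasiparticles. They left this hypothesis unproved, and concluded from it that gauge invariance is a consequence of effective Lorentz invariance. The argument was later formalised~\cite{BCDG} and extended to Yang--Mills fields~\cite{BCGG}. The extension assumes Lorentz invariance, massless vector fields and self-coupling to the current of a continuous rigid symmetry.

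There are other routes. Compact lattice gauge theories are stable against weak explicit breaking~\cite{FNN}, and photons appear in quantum magnets with a large energy penalty enforcing Gauss's law~\cite{HFB}. Large detunings can also protect a gauge theory~\cite{Halimeh}, including in classical circuits~\cite{Riechert}. All these constructions put a gauge-invariant structure into the dominant terms of the microscopic model. Serra~\cite{Serra} has recently studied a stable theory with a physical vector potential. There a continuous shift symmetry forbids the photon mass, and the speed of the longitudinal mode is a parameter that must be chosen very small.

In this work we obtain the field equations without any of these inputs. Our medium is a crystal of masses and springs with cubic symmetry. Its one special property is a relation between the coordinates and the springs of a cell. This relation is discrete, so changing the strength of a spring cannot spoil it. We show that it removes every term that would violate gauge invariance at long wavelengths, including the nonlinear ones. The main result is Theorem~\ref{th:main}: the motion of the medium converges, with a controlled error, to solutions of the Maxwell--Dirac or Yang--Mills equations. The Dirac field may be massive. In the pure gauge theories, Lorentz invariance is part of the conclusion.

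Several ingredients are old. The elastic energy $|\nabla\times A|^2$ was postulated by MacCullagh~\cite{MacCullagh}. The comparison of coordinates with constraints is due to Maxwell~\cite{Maxwell} and Calladine~\cite{Calladine}. Its group-theoretical form is due to Fowler and Guest~\cite{FG}, and a periodic version is given in~\cite{Power}. Such counts underlie topological mechanics~\cite{KL}. They have also been used to find gauge degrees of freedom in frustrated magnets~\cite{Lawler}, and protected band touchings and static Gauss laws in flat bands and classical spin liquids~\cite{Calugaru,Fang}. The convergence proof uses the standard method of correctors~\cite{Rauch}. To our knowledge, what is new is the identification of a count that forces the full nonlinear dynamics of a gauge field, together with the proof that it does so.

Like the electrodynamics of~\cite{BCGJ}, ours is classical and is meant as a proof of principle. Our medium is not their superfluid, and we begin by explaining why a change is needed.

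\section{A mechanical model with counted springs}

\subsection{The scalar potential}

In~\cite{BCGJ} all four components of $A_\mu$ are properties of the medium. An elementary energy argument shows that this cannot give Coulomb's law in a stable homogeneous vacuum.

Suppose that $A_0$ is a function of the microscopic variables, and that a static neutral charge density $\rho$ couples to it through $\int\rho A_0$. This coupling has zero average in the unperturbed vacuum. Using that vacuum as a trial state, we see that the coupling cannot raise the ground-state energy. The covariant Lagrangian predicts instead an increase proportional to $\int|\hat\rho(k)|^2k^{-2}\,\rmd^3k$, whatever the coefficient of $(\partial_\mu A^\mu)^2$. A direct short-range repulsion contributes at most a multiple of $\int|\hat\rho|^2\,\rmd^3k$, which cannot account for this at small $k$.

We shall therefore give physical reality only to the spatial components of the potential, as in~\cite{MacCullagh,Serra}. The electric energy will be kinetic energy. The difficulty then lies in the potential energy. For a cubic medium it would normally contain
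\begin{equation}
A^2,\quad(\nabla\cdot A)^2,\quad\sum_i(\partial_iA_i)^2,\quad(A^2)^2,\quad\sum_iA_i^4.
\label{eq:bad}
\end{equation}
When $A$ is of the order of an inverse wavelength, none of these is small compared with $|\nabla\times A|^2$. We need a reason for all of them to be absent.

\subsection{Microscopic frameworks}

Take the lattice $\mathbb Z^3$, with finitely many coordinates and springs in each cell. The coordinates of a cell form a vector $u$ in a Euclidean space $U$, and the extensions of its springs form a vector $C$ in a Euclidean space $S$. A spring may be attached through levers or gears, so its extension is an arbitrary smooth function of nearby coordinates:
\begin{equation}
C[u](x)=F\big(u(x+d_1),\dots,u(x+d_N)\big),\qquad F(0)=0.
\label{eq:C}
\end{equation}
The vectors $d_l$ are the positions of coordinates relative to springs. They need not be integer vectors, since each component of $u$ and $C$ lives on its own translate of $\mathbb Z^3$. The energy is
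\begin{equation}
H=\frac12\sum|\dot u|^2+\frac12\sum|C[u]|^2.
\label{eq:H}
\end{equation}
We call such a system a \emph{framework}. The masses have been absorbed into $u$. The force laws have been absorbed into $F$, which is possible near any nondegenerate minimum by the equivariant Morse lemma.

Formula (\ref{eq:C}) also makes sense for a function $u$ on all of $\mathbb R^3$. Such a function describes a family of translated copies of the lattice, which do not interact. If the sums in (\ref{eq:H}) are replaced by integrals, the resulting equations reduce on each copy to Newton's equations. We work with these functions throughout. No continuum approximation is involved in doing so.

The symmetry group is $G=O_h\times\Gamma$. Here $O_h$ is the full group of the cube, including reflections, and $\Gamma$ is a compact internal group, which is trivial for electrodynamics. The group $G$ acts orthogonally on $U$ and $S$, and we require
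\begin{equation}
C[\gamma u]=\gamma\,C[u],\qquad(\gamma u)(x):=\gamma\,u(\gamma^{-1}x),\qquad\gamma\in G,
\label{eq:sym}
\end{equation}
with $\Gamma$ acting trivially on $x$. This holds for any $\Gamma$-symmetric crystal whose space group has point group $O_h$.

\subsection{The counting rule}

Let $V$ and $\Vax$ be the polar and axial vector representations of $O_h$. Let $W$ be a colour space of one of two kinds.
\begin{itemize}
\item[a)] $W=\mathbb R$ and $\Gamma$ is trivial.
\item[b)] $W$ is a compact simple Lie algebra. The group $\Gamma$ acts on it by automorphisms and absolutely irreducibly, and every $\Gamma$-equivariant antisymmetric bilinear map $W\times W\to W$ is a multiple of the bracket.
\end{itemize}
In \ref{app:colour} we show that every compact simple Lie algebra occurs in b), and that $\Gamma$ can be finite for su(2) and su(3). Our \emph{counting rule} is the following isomorphism of representations of $G$:
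\begin{equation}
U\oplus(\Vax\otimes W)\;\cong\;S\oplus(V\otimes W).
\label{eq:count}
\end{equation}
In words, there are as many springs as coordinates, and they match in symmetry type except for one polar multiplet of coordinates and one axial multiplet of springs.

Consider the response to a small uniform displacement,
\begin{equation}
R_0:=\sum_l\partial_lF(0):U\to S,
\end{equation}
where $\partial_l$ is the derivative with respect to the $l$th argument. This map commutes with $G$. By Schur's lemma it splits into one matrix for each irreducible representation. By (\ref{eq:count}) all these matrices are square except two. The one for $V\otimes W$ has an extra column, and the one for $\Vax\otimes W$ has an extra row.

We call the framework \emph{regular} if all these matrices have maximal rank. Then
\begin{equation}
U_0:=\ker R_0\cong V\otimes W,\qquad S_0:=\ker R_0^{\rm T}\cong\Vax\otimes W.
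\end{equation}
We fix isometric identifications and let $P$ and $Q$ be the orthogonal projections onto $U_0$ and $S_0$. The coordinates in $U_0$ will be the vector potential. They have no gap, although no continuous symmetry protects them. We call the other coordinates \emph{stiff}. We write $R_0^+$ for the pseudo-inverse, so that $R_0R_0^+=1-Q$.

\subsection{An example and its deformations}
\label{sec:example}

Put a $W$-valued slider $u_i$ on each edge of the cubic lattice and a $W$-valued spring on each face. Define
\[
\delta_if=f(x+e_i/2)-f(x-e_i/2),\qquad\mu_if=[f(x+e_i/2)+f(x-e_i/2)]/2,
\]
and, for $(i,j,k)$ a cyclic permutation of $(1,2,3)$,
\begin{equation}
C_i=\delta_ju_k-\delta_ku_j+g\,[\mu_ku_j,\mu_ju_k].
\label{eq:example}
\end{equation}
For $W=\mathbb R$ the bracket is absent, and each spring is driven by a differential that adds the four displacements around its face. This is the familiar non-compact discretisation of the magnetic field. It has $U=V\otimes W$ and $S=\Vax\otimes W$, so it satisfies (\ref{eq:count}) and is regular.

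Any symmetric terms, linear or not, may be added to (\ref{eq:example}). In \ref{app:example} we add one that leaves no local symmetry even in the linearised theory.

More generally, take any regular framework obeying (\ref{eq:count}). Replace $F$ by a symmetric function $F'$ that is close to it in the $C^2$ norm near the origin. We allow $F'(0)\neq0$, which corresponds to changing the rest lengths. Neither $U_0$ nor $S_0$ contains a $G$-invariant vector, so $R_0$ is a bijection between the invariant vectors of $U$ and those of $S$. The inverse function theorem then gives a small invariant $u_*$ with $F'(u_*,\dots,u_*)=0$. The medium thus has a new unstressed symmetric vacuum. Maximal rank is an open condition, so the framework expanded about $u_*$ is again regular.

Our assumptions therefore survive all small symmetric changes of masses, lever arms, rest lengths and force laws. This is what we mean by the absence of tuning.

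\section{Low-energy dynamics}

\subsection{The emergence of the magnetic field}

Let $\eps$ be the ratio of the lattice spacing to the wavelength, and put $X=\eps x$ and $T=\eps t$. For $u=\eps A(X)$, Taylor's formula gives $C[u]=\eps R_0A+\eps^2\mathcal B[A]+O(\eps^3)$, where
\begin{equation}
\fl\mathcal B[A]:=\sum_l\partial_lF(0)\,(d_l\cdot\nabla)A+\frac12F_2(A,A),\qquad F_2:=\sum_{l,l'}\partial_l\partial_{l'}F(0).
\label{eq:calB}
\end{equation}
If $A$ takes values in $U_0$, the first term of $C[u]$ vanishes. The part of $\mathcal B[A]$ orthogonal to $S_0$ can be cancelled by displacing the stiff coordinates by $-\eps^2R_0^+\mathcal B[A]$. The only extension that cannot relax is $Q\mathcal B[A]$, and symmetry determines it.

\begin{lemma}\label{lem:B}
For a regular framework obeying (\ref{eq:count}) there are a constant $c$ and an equivariant antisymmetric bilinear map $f:W\times W\to W$ such that, for $A$ with values in $U_0$,
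\begin{equation}
(Q\mathcal B[A])_i=\epsilon_{ijk}\Big(c\,\partial_jA_k+\frac12f(A_j,A_k)\Big).
\end{equation}
\end{lemma}

\noindent\emph{Proof.} By (\ref{eq:sym}), the linear and quadratic parts of $Q\mathcal B$ are separately equivariant. Each builds an axial vector from two polar ones. For fixed colour indices, its coefficients therefore form an $O_h$-invariant pseudotensor $t_{ijk}$.

The reflection of one axis multiplies $t_{ijk}$ by $-(-1)^n$, where $n$ counts the indices along that axis. A nonzero component must thus contain each axis exactly once. Exchanging two axes is also a reflection, so $t$ is antisymmetric. Hence $t_{ijk}\propto\epsilon_{ijk}$.

The linear part is then $\epsilon_{ijk}L\,\partial_jA_k$, with $L$ an endomorphism of $W$ commuting with $\Gamma$. Absolute irreducibility makes $L$ a number $c$. The quadratic part is $\frac12\epsilon_{ijk}f(A_j,A_k)$, to which only the antisymmetric part of $f$ contributes. \done

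From now on we assume $c\neq0$, which is another open condition, and choose the signs in our identifications so that $c>0$. In case a) we have $f=0$. In case b) we can write $f=cg\,[\ ,\ ]$ for some number $g$. Thus
\begin{equation}
B_i:=(Q\mathcal B[A])_i=c\,\epsilon_{ijk}\Big(\partial_jA_k+\frac g2[A_j,A_k]\Big),
\label{eq:B}
\end{equation}
with $g=0$ in case a). This is $c$ times the Yang--Mills magnetic field. The example (\ref{eq:example}) has $c=1$ and the indicated value of $g$.

The elastic energy density is $\eps^4|B|^2/2$ to leading order. None of the terms (\ref{eq:bad}) appears on its own. In the non-abelian case the cubic and quartic vertices come from the same square, so they automatically have the ratio that gauge invariance requires.

For later use, let $D_i:=\partial_i+g[A_i,\,\cdot\,]$. The derivative of (\ref{eq:B}) with respect to $A$ is the operator $cD\times$. The $\Gamma$-invariant metric on $W$ is unique up to scale, so in case b) it is a multiple of the Killing form. It follows that $D\times$ is formally self-adjoint.

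The rule (\ref{eq:count}) is the minimal one with this effect. To see this, take $W=\mathbb R$ and $U_0\cong V$, and leave $S_0$ arbitrary. The linearised extension is then an equivariant map of $\nabla A\in V\otimes V={\rm Sym}^2V\oplus\Vax$ into $S_0$. Longitudinal waves have $\nabla A\propto k\otimes k$, and these tensors span ${\rm Sym}^2V$. Symmetry therefore forces their speed to vanish exactly when $S_0$ shares no irreducible component with ${\rm Sym}^2V$. In that case transverse waves can have a nonzero speed only if $S_0$ contains $\Vax$.

\subsection{Light and longitudinal waves}

Let us look at small oscillations for $W=\mathbb R$. Their frequencies are the singular values of the square matrix
\begin{equation}
R(k):=\sum_l\partial_lF(0)\,\rme^{\rmi k\cdot d_l}.
\end{equation}

\begin{proposition}\label{prop:spectrum}
Near $k=0$ all branches but three have a gap. Two have $\omega=c|k|+O(|k|^2)$. The third has polarisation $k/|k|+O(|k|)$ and frequency
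\begin{equation}
\omega_{\rm L}=O(|k|^7).
\end{equation}
The exponent $7$ cannot be improved.
\end{proposition}

\noindent\emph{Proof.} Write $R(k)$ in blocks with respect to $U_0^\perp\oplus U_0$ and $S_0^\perp\oplus S_0$. The first diagonal block is invertible near $k=0$. The off-diagonal blocks are $O(|k|)$. By Lemma~\ref{lem:B}, the second diagonal block is $\rmi c\,k\times{}+O(|k|^2)$.

We remove the off-diagonal blocks by multiplying on both sides by matrices $1+O(|k|)$. This changes the singular values by factors $1+O(|k|)$, and the second block by $O(|k|^2)$. We obtain the gapped branches, the two linear ones, and a third branch with $\omega_{\rm L}=O(|k|^2)$ and the stated polarisation.

Now let $\gamma_U$ and $\gamma_S$ be the actions of a reflection $\gamma\in O_h$ on $U$ and $S$. Equation (\ref{eq:sym}) gives $R(\gamma k)=\gamma_SR(k)\gamma_U^{-1}$. A reflection has determinant $-1$ on $V$ and $+1$ on $\Vax$, so (\ref{eq:count}) implies $\det\gamma_S=-\det\gamma_U$. Hence
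\[
\det R(\gamma k)=-\det R(k).
\]
The analytic function $\det R$ therefore vanishes on the nine mirror planes of the cube. Each homogeneous term of its Taylor series is then divisible by
\begin{equation}
p(k):=k_1k_2k_3(k_1^2-k_2^2)(k_2^2-k_3^2)(k_3^2-k_1^2),
\label{eq:p}
\end{equation}
so $\det R=O(|k|^9)$. The product of all the singular values is $|\det R|$, and the product of all but the smallest is of order $|k|^2$. This proves the bound. It is attained in \ref{app:example}. \done

This is how the linearised medium sustains a Coulomb field. Drive it from rest with an external current $J$. The longitudinal electric field $E_{\rm L}:=-\dot u_{\rm L}$ is then
\begin{equation}
E_{\rm L}(k,t)=-\int_0^t\cos[\omega_{\rm L}(t-t')]\,J_{\rm L}(k,t')\,\rmd t'.
\end{equation}
Gauss's law and charge conservation give the same formula without the cosine. The difference is at most $\frac12(\omega_{\rm L}t)^2\int_0^t|J_{\rm L}|\,\rmd t'$. A Coulomb field varying over $r$ cells thus lasts for a time of order at least $r^7$, while light crosses it in a time of order $r$.

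\subsection{Fermi points and charged matter}
\label{sec:matter}

For $W=\mathbb R$ we may add a lattice wave function $\psi$ with finitely many components. Its hopping amplitudes depend smoothly on the nearby coordinates:
\begin{equation}
\rmi\dot\psi=h[u]\psi,\qquad(h[u]\psi)(x)=\sum_lh_l\big(u(x+d_1),\dots,u(x+d_N)\big)\,\psi(x+d_l).
\end{equation}
The operator $h[u]$ is Hermitian and covariant under the double group of $O_h$. Its expectation value is added to (\ref{eq:H}), so $\psi$ reacts on the framework. We do not assume that $u$ enters through Peierls phases.

We assume a Fermi point of the following kind. The operator $h[u]$ conserves an on-site label $\kappa=\pm1$, which rotations preserve and inversion reverses. In the superfluid of~\cite{BCGJ} the atomic spin plays this role. The null space $\mathcal F$ of $h_0:=\sum_lh_l(0)$ consists of one spin-$1/2$ doublet for each value of $\kappa$. Symmetry prevents such a level from splitting, and adding a constant to $h$ puts it at zero energy. This assumption is therefore also stable under deformations.

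To include a mass we add a weak term $\eps h'$. It is any symmetric Hermitian hopping of finite range that is independent of $u$, and it need not conserve $\kappa$. We write $h_0'$ for its value at $k=0$.

On slowly varying functions, with $u=\eps A$ and $A\in U_0$, the total operator is $h_0+\eps h_1+O(\eps^2)$, where
\begin{equation}
h_1=\sum_lh_l(0)\,d_l\cdot\nabla+\sum_{l,l'}\partial_{l'}h_l(0)A+h_0'.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\mathcal F$. The first two terms preserve each doublet after projection. Under the rotations of the cube, the Hermitian matrices on a doublet consist of one scalar and one vector $\sigma$. On the doublet $\kappa=1$ these terms are therefore $\sigma\cdot(-\rmi v\nabla-qA)$, for some real $v$ and $q$. We assume $v\neq0$.

We identify the second doublet with the first by inversion, which reverses the sign of this expression. The matrix $\Pi h_0'\Pi$ commutes with rotations and inversion. It is therefore a constant, which we remove, plus a multiple $m$ of the inversion matrix $\beta$. Hence
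\begin{equation}
\fl\Pi h_1\Pi=\alpha\cdot(-\rmi v\nabla-qA)+m\beta,\qquad
\alpha=\left(\begin{array}{cc}\sigma&0\\0&-\sigma\end{array}\right),\quad
\beta=\left(\begin{array}{cc}0&1\\1&0\end{array}\right).
\label{eq:dirac}
\end{equation}
As in the Fermi-point scenario~\cite{Volovik,BCGJ}, the coupling is minimal at leading order. An example with four components on the vertices of the lattice of section~\ref{sec:example} is $h[u]=\sum_i\alpha_i(-\rmi v\,\mu_i\delta_i-q\,(\mu_iu_i))$, which is not gauge invariant.

\subsection{Field equations}

The preceding expansions suggest the system
\begin{eqnarray}
\partial_TA&=&-E,\nonumber\\
\partial_TE&=&c\,D\times B-q\,\Psi^\dagger\alpha\Psi,\label{eq:limit}\\
\rmi\partial_T\Psi&=&[\alpha\cdot(-\rmi v\nabla-qA)+m\beta]\Psi,\nonumber
\end{eqnarray}
with $B$ given by (\ref{eq:B}). In case a) we have $D=\nabla$, and in case b) the field $\Psi$ is absent.

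Together with $\partial_TB=-cD\times E$, this is a semilinear symmetric hyperbolic system, so smooth data have smooth solutions for some time. For Yang--Mills data obeying Gauss's law these solutions are global~\cite{EM}. We now prove that the medium follows them. The scaling keeps all the nonlinear terms of (\ref{eq:limit}) at full strength.

\begin{theorem}\label{th:main}
Consider a regular framework obeying the counting rule (\ref{eq:count}), with $c\neq0$. In case a) it may be coupled to matter as in section~\ref{sec:matter}. Let $(A,E,\Psi)$ solve (\ref{eq:limit}) on $[0,T_*]$ and be continuously differentiable in $T$ with values in every Sobolev space $H^s(\mathbb R^3)$. Start the medium from
\begin{equation}
u=\eps A-\eps^2R_0^+\mathcal B[A],\qquad\dot u=-\eps^2E,\qquad\psi=\eps^{3/2}\Psi,
\label{eq:data}
\end{equation}
with the fields evaluated at $(X,T)=(\eps x,0)$. There are constants $K$ and $\eps_0>0$ such that, for $\eps<\eps_0$, the motion exists for $0\le t\le T_*/\eps$ and satisfies
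\begin{equation}
\Big|\frac u\eps-A\Big|+\Big|\frac{\dot u}{\eps^2}+E\Big|+\Big|\frac{C[u]}{\eps^2}-B\Big|+\Big|\frac\psi{\eps^{3/2}}-\Psi\Big|\le K\eps
\label{eq:error}
\end{equation}
at every point, with the fields evaluated at $(\eps x,\eps t)$. The same bound holds in the $H^2$ norm with respect to $X$.
\end{theorem}

The correction to $u$ in (\ref{eq:data}) only ensures that the stiff modes start unexcited.

\medskip\noindent\emph{Proof.} We proceed in four steps.

\medskip\noindent i) \emph{Exact equations.} We treat the extensions as independent unknowns and put
\[
u=\eps a,\qquad C[u]=\eps^2b,\qquad\dot u=-\eps^2e,\qquad\psi=\eps^{3/2}\chi.
\]
Let $\theta_l$ be the shift $X\mapsto X+\eps d_l$ acting on functions, and let $\theta a=(\theta_1a,\dots,\theta_Na)$. Define
\begin{eqnarray}
\mathcal R_\eps(a)y&:=&\eps^{-1}\sum_l\partial_lF(\eps\theta a)\,\theta_ly,\nonumber\\
\mathcal H_\eps(a)\chi&:=&\eps^{-1}\sum_lh_l(\eps\theta a)\,\theta_l\chi+h'\chi,\\
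j_\eps(a,\chi)&:=&-\sum_{l,l'}\theta_{l'}^{-1}\big[\chi^\dagger\,\partial_{l'}h_l(\eps\theta a)\,\theta_l\chi\big].\nonumber
\end{eqnarray}
The last expression is minus the gradient of $\langle\chi,\mathcal H_\eps(a)\chi\rangle$ with respect to $a$. With a star denoting the $L^2$ adjoint, the equations of motion are exactly
\begin{eqnarray}
\partial_Ta=-e,\qquad&\partial_Te=\mathcal R_\eps(a)^*b-j_\eps(a,\chi),\nonumber\\
\partial_Tb=-\mathcal R_\eps(a)e,\qquad&\rmi\partial_T\chi=\mathcal H_\eps(a)\chi.
\label{eq:exact}
\end{eqnarray}
They preserve the relation $b=\eps^{-2}F(\eps\theta a)$, which we impose initially.

\medskip\noindent ii) \emph{Uniform bounds.} For $Z=(a,b,e,\chi)$ write (\ref{eq:exact}) as $\partial_TZ=\mathcal L_\eps Z+\mathcal N_\eps(Z)$, where
\begin{equation}
\mathcal L_\eps Z:=\big(0,\;-\mathcal R_\eps(0)e,\;\mathcal R_\eps(0)^*b,\;-\rmi\mathcal H_\eps(0)\chi\big).
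\end{equation}
For each $\eps$ this operator is bounded and skew-adjoint, and it commutes with translations. Hence $\exp(T\mathcal L_\eps)$ is an isometry of $H^2$.

The remainder contains no negative power of $\eps$. Indeed,
\begin{equation}
[\mathcal R_\eps(a)-\mathcal R_\eps(0)]y=\sum_{l,l'}\int_0^1\partial_l\partial_{l'}F(s\eps\theta a)(\theta_ly,\theta_{l'}a)\,\rmd s,
\end{equation}
and there are analogous formulas for $\mathcal R_\eps^*$ and $\mathcal H_\eps$. Apart from the linear term $-e$, the map $\mathcal N_\eps$ is thus a finite sum of shifted products of two components of $Z$, with coefficients that are fixed smooth functions of $\eps\theta a$.

The space $H^2(\mathbb R^3)$ is a Banach algebra embedded in the bounded continuous functions. Shifts are isometries of it. Composition with a smooth function vanishing at zero is Lipschitz on its bounded sets~\cite{Taylor}. Therefore $\mathcal N_\eps$ is Lipschitz on each ball of $H^2$, with a constant independent of $\eps\le1$. In particular, a unique solution exists for as long as its norm stays bounded.

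\medskip\noindent iii) \emph{An approximate solution.} Here $O(\eps)$ denotes a bound in $H^2$, uniform on $[0,T_*]$. For fixed functions $y$, $z$, $\phi$ with all derivatives in $L^2$, Taylor's formula gives
\begin{eqnarray}
\mathcal R_\eps(A)y&=&\eps^{-1}R_0y+R_1y+O(\eps),\nonumber\\
\mathcal R_\eps(A)^*z&=&\eps^{-1}R_0^{\rm T}z+R_1^*z+O(\eps),\label{eq:taylor}\\
\mathcal H_\eps(A)\phi&=&\eps^{-1}h_0\phi+h_1\phi+O(\eps),\nonumber
\end{eqnarray}
where $R_1:=\sum_l\partial_lF(0)\,d_l\cdot\nabla+F_2(A,\cdot\,)$ is the derivative of $\mathcal B$ at $A$. Likewise $j_\eps(A,\Psi+O(\eps))=j_0+O(\eps)$, with $j_0:=-\sum_{l,l'}\Psi^\dagger\partial_{l'}h_l(0)\Psi$. Equations (\ref{eq:B}) and (\ref{eq:dirac}) give
\begin{equation}
QR_1P=cD\times,\qquad PR_1^*Q=cD\times,\qquad Pj_0=q\,\Psi^\dagger\alpha\Psi.
\label{eq:proj}
\end{equation}
Now set $Z_{\rm app}:=(A,\;B+\eps B_1,\;E+\eps E_1,\;\Psi+\eps\Psi_1)$, where
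\begin{equation}
\fl B_1:=(R_0^{\rm T})^+(j_0-R_1^*B),\qquad E_1:=-R_0^+R_1E,\qquad\Psi_1:=-h_0^+h_1\Psi.
\end{equation}
The terms of order $\eps^{-1}$ in (\ref{eq:taylor}) vanish on $E$, $B$ and $\Psi$, because these lie in $U_0$, $S_0$ and $\mathcal F$. At order one, the correctors cancel the components orthogonal to these spaces. The right-hand sides of (\ref{eq:exact}), evaluated on $Z_{\rm app}$, are therefore
\begin{eqnarray}
-(E+\eps E_1)=-E+O(\eps),\nonumber\\
-R_0E_1-R_1E+O(\eps)=-QR_1E+O(\eps),\nonumber\\
R_0^{\rm T}B_1+R_1^*B-j_0+O(\eps)=P(R_1^*B-j_0)+O(\eps),\nonumber\\
h_0\Psi_1+h_1\Psi+O(\eps)=\Pi h_1\Psi+O(\eps).\nonumber
\end{eqnarray}
By (\ref{eq:proj}), (\ref{eq:dirac}) and (\ref{eq:limit}), the leading terms equal $\partial_TA$, $\partial_TB$, $\partial_TE$ and $\rmi\partial_T\Psi$, respectively. The time derivatives of the correctors contribute $O(\eps)$. Thus $Z_{\rm app}$ solves (\ref{eq:exact}) with a residual $O(\eps)$.

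\medskip\noindent iv) \emph{Comparison.} At $T=0$ the components $a$, $e$ and $\chi$ differ from those of $Z_{\rm app}$ by $O(\eps)$. So does $b$, because $R_0A=0$ and (\ref{eq:data}) gives
\[
b=-R_0R_0^+\mathcal B[A]+\mathcal B[A]+O(\eps)=B+O(\eps).
\]
Let $\Delta(T):=\|Z-Z_{\rm app}\|_{H^2}$. As long as $\Delta\le1$, Duhamel's formula and steps ii) and iii) give
\[
\Delta(T)\le K_0\eps+L\int_0^T\Delta(T')\,\rmd T',
\]
with $K_0$ and $L$ independent of $\eps$. Gronwall's inequality yields $\Delta\le K_0\rme^{LT_*}\eps$. For small $\eps$ this is less than one, so the solution and the bound extend to $T_*$. The embedding of $H^2$ in the bounded functions gives (\ref{eq:error}). \done

The last step also shows that the initial data may be perturbed by any amount that changes $Z$ by $O(\eps)$ in $H^2$.

\subsection{Gauge symmetry and Lorentz invariance}

Equations (\ref{eq:limit}) are invariant under all time-independent gauge transformations. In case a) these are $A\to A+\nabla\lambda$ and $\Psi\to\rme^{\rmi q\lambda/v}\Psi$. Their generator is
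\begin{equation}
\mathcal G:=D\cdot E-\frac qv\,\Psi^\dagger\Psi.
\end{equation}
It is conserved at every point, since $D\cdot(D\times B)=(g/c)[B_i,B_i]=0$ and $\partial_T(\Psi^\dagger\Psi)=-v\nabla\cdot(\Psi^\dagger\alpha\Psi)$. When $\mathcal G=0$ initially, (\ref{eq:limit}) is the complete Maxwell--Dirac or Yang--Mills system in the temporal gauge. Other initial values describe static background charges.

We can now draw the consequences of Theorem~\ref{th:main}.
\begin{itemize}
\item The medium obeys Gauss's law. If $\mathcal G=0$ initially, then the same expression evaluated on the microscopic fields $(Pa,Pe,\chi)$ is $O(\eps)$ in $H^1$ throughout $[0,T_*]$.

\item The potential is real, but its gauge is hidden. Two gauge-related solutions correspond to motions whose displacements differ at leading order. Their gauge-invariant functions of $E$, $B$ and $\Psi$ agree up to $O(\eps)$.

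\item The pure gauge theories are Lorentz invariant, with speed of light $c$. A boost is accompanied by the gauge transformation that restores $A_0=0$. In case b) with $g\neq0$, an interacting relativistic theory has thus emerged from an open set of frameworks.

\item With Dirac matter, gauge invariance holds for all values of $c$, $v$, $q$ and $m$. Lorentz invariance of the coupled system requires the single equality $|v|=c$. It cannot follow from our assumptions, since multiplying $h$ by a constant preserves them and changes $v$.
\end{itemize}

\section{Summary and conclusions}

We have shown that a stable medium with a physical vector potential can produce classical gauge theory through cubic symmetry and the count (\ref{eq:count}). The count leaves one polar multiplet free to move, and one axial multiplet of springs to resist it. At leading order, the only axial vector that can be built from a polar one is its magnetic field.

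This goes beyond~\cite{BCGJ,BCDG,BCGG} in three ways.
\begin{enumerate}
\item The masslessness, gauge invariance and Lorentz invariance of the gauge sector are derived from the microscopic equations, with an error bound.
\item The gauge sector has non-negative energy for all configurations, so there are no ghosts to decouple.
\item The non-abelian self-interaction needs neither a bootstrap nor, for SU(2) and SU(3), any continuous microscopic symmetry.
\end{enumerate}
In these media gauge invariance is not secondary to Lorentz invariance. It holds equally when $|v|\neq c$.

The limits of the result should be kept in mind. The list of springs must be exact, since an additional spring of polar type would generically give the photon a mass. Thermal and quantum fluctuations, including those of a Dirac sea, could do the same and are not covered. Gauss's law must hold in the initial state, much as the decoupling condition of~\cite{BCGJ,BCDG} must. The Dirac mass is small by assumption, and a common light cone for light and Dirac matter costs one condition. Finally, Theorem~\ref{th:main} concerns a fixed interval of macroscopic time. In a static electric field the displacement grows linearly, so the much longer lifetime that follows from Proposition~\ref{prop:spectrum} is a statement about the linearised medium only.

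Whether the count can be made to survive quantisation, and whether a similar rule exists for gravity, are questions we leave open.

\appendix

\section{Colour groups}
\label{app:colour}

For a compact simple Lie algebra $W$, the adjoint group satisfies condition b). The adjoint representation is absolutely irreducible, and it occurs exactly once in $\Lambda^2W$. The latter follows from Kostant's result~\cite{Kostant} that $\Lambda^2W$ is the sum of $W$ and a subspace on which the Casimir operator takes twice its value on $W$.

For ${\rm su}(2)\cong\mathbb R^3$, take the twelve rotations of a tetrahedron. They act absolutely irreducibly. The cross product identifies $\Lambda^2W$ with $W$, so condition b) follows from Schur's lemma.

For su(3), take the alternating group $A_6\subset{\rm PSU}(3)$, the image of the Valentiner group. Let $\varphi_\pm=(1\pm\sqrt5)/2$. The character $\chi$ of the adjoint representation, and the character $[\chi(\gamma)^2-\chi(\gamma^2)]/2$ of its exterior square, are as follows.
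\begin{center}
\begin{tabular}{lcccccc}
order of the element&1&2&3&4&5&5\\
number of elements&1&45&80&90&72&72\\
\hline
$W$&8&0&$-1$&0&$\varphi_+$&$\varphi_-$\\
$\Lambda^2W$&28&$-4$&1&0&$\varphi_+$&$\varphi_-$
\end{tabular}
\end{center}
Since $\varphi_+^2+\varphi_-^2=3$, the squared norm of $\chi$ is $(64+80+216)/360=1$. The multiplicity of $W$ in $\Lambda^2W$ is $(224-80+216)/360=1$. Condition b) therefore holds.

\section{A framework with no local symmetry}
\label{app:example}

Take $W=\mathbb R$. Let $M_{ij}:=\partial_i\partial_jp$ be the Hessian of the pseudoscalar (\ref{eq:p}), and consider
\begin{equation}
C=\delta\times u+\lambda\,M(\delta)\,u,\qquad\lambda\neq0.
\end{equation}
The new term is an axial vector. The entries $M_{ii}$ are odd in all three variables, and $M_{ij}$ with $i\neq j$ is odd only in the remaining one. The new term therefore connects faces to edges, as it must. It has degree seven, so the framework is regular and has $c=1$.

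With $s_i=2\sin(k_i/2)$ we have $R(k)=\rmi[\,s\times{}-\lambda M(s)]$. For any symmetric $3\times3$ matrix $Y$, one has $\det(s\times{}+Y)=s^{\rm T}Ys+\det Y$. Euler's identity gives $s^{\rm T}M(s)s=72\,p(s)$. Hence
\begin{equation}
\det R(k)=\rmi\,[\,72\lambda\,p(s)+\lambda^3\det M(s)].
\end{equation}
The second term has degree $21$. As $k\to0$ along any direction outside the mirror planes, it follows that
\begin{equation}
\omega_{\rm L}\sim72\,|\lambda\,p(k)|/|k|^2,
\end{equation}
which is exactly of order $|k|^7$. Since $\det R$ does not vanish identically, no nonzero displacement of finite support leaves all the springs unstretched. This framework has no gauge symmetry, and Theorem~\ref{th:main} applies to it.

\section*{References}
\begin{thebibliography}{99}
\bibitem{BCGJ} Barcel\'o C, Carballo-Rubio R, Garay L J and Jannes G 2014 Electromagnetism as an emergent phenomenon: a step-by-step guide {\it New J. Phys.} {\bf 16} 123028 (arXiv:1407.6532)
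\bibitem{Volovik} Volovik G E 2003 {\it The Universe in a Helium Droplet} (Oxford: Clarendon)
\bibitem{BCDG} Barcel\'o C, Carballo-Rubio R, Di Filippo F and Garay L J 2016 From physical symmetries to emergent gauge symmetries {\it JHEP} {\bf 10} 084 (arXiv:1608.07473)
\bibitem{BCGG} Barcel\'o C, Carballo-Rubio R, Garay L J and Garc\'{\i}a-Moreno G 2021 Emergent gauge symmetries: Yang--Mills theory, arXiv:2101.12188
\bibitem{FNN} Foerster D, Nielsen H B and Ninomiya M 1980 {\it Phys. Lett.} B {\bf 94} 135
\bibitem{HFB} Hermele M, Fisher M P A and Balents L 2004 {\it Phys. Rev.} B {\bf 69} 064404
\bibitem{Halimeh} Halimeh J C, Lang H, Mildenberger J, Jiang Z and Hauke P 2020 Gauge-symmetry protection using single-body terms, arXiv:2007.00668
\bibitem{Riechert} Riechert H {\it et al} 2021 Engineering a U(1) lattice gauge theory in classical electric circuits, arXiv:2108.01086
\bibitem{Serra} Serra F 2026 A material frame: hard recoils from slow force carriers, arXiv:2607.27253
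\bibitem{MacCullagh} MacCullagh J (read 1839) An essay towards a dynamical theory of crystalline reflexion and refraction {\it Trans. R. Irish Acad.} {\bf 21} 17
\bibitem{Maxwell} Maxwell J C 1864 On the calculation of the equilibrium and stiffness of frames {\it Phil. Mag.} {\bf 27} 294
\bibitem{Calladine} Calladine C R 1978 {\it Int. J. Solids Struct.} {\bf 14} 161
\bibitem{FG} Fowler P W and Guest S D 2000 {\it Int. J. Solids Struct.} {\bf 37} 1793
\bibitem{Power} Power S C 2014 Crystal frameworks, symmetry and affinely periodic flexes {\it New York J. Math.} {\bf 20} 665
\bibitem{KL} Kane C L and Lubensky T C 2014 {\it Nature Phys.} {\bf 10} 39
\bibitem{Lawler} Lawler M J 2013 Emergent gauge dynamics of highly frustrated magnets {\it New J. Phys.} {\bf 15} 043043
\bibitem{Calugaru} C\u{a}lug\u{a}ru D {\it et al} 2021 General construction and topological classification of all magnetic and non-magnetic flat bands, arXiv:2106.05272
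\bibitem{Fang} Fang Y, Cano J, Nevidomskyy A H and Yan H 2023 Classification of classical spin liquids: topological quantum chemistry and crystalline symmetry, arXiv:2309.12652
\bibitem{Rauch} Rauch J 2012 {\it Hyperbolic Partial Differential Equations and Geometric Optics} (Providence, RI: American Mathematical Society)
\bibitem{EM} Eardley D M and Moncrief V 1982 {\it Commun. Math. Phys.} {\bf 83} 171 and 193
\bibitem{Taylor} Taylor M E 2011 {\it Partial Differential Equations III} 2nd edn (New York: Springer) ch 13
\bibitem{Kostant} Kostant B 1965 Eigenvalues of a Laplacian and commutative Lie subalgebras {\it Topology} {\bf 3} (suppl. 2) 147
\end{thebibliography}

\end{document}
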